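# Odd Satellite Knots & Real Heegaard Floer Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We use a surgery triangle with twisted coefficients to study the real Heegaard Floer homology of double branched covers of satellite knots. We prove that its dimension is multiplicative under every satellite operation of odd winding number. This follows from a gluing formula for tori on which the involution acts freely. We also show that the dimension is unchanged by four full twists on an odd number of strands. As an application, we reduce the computation of this dimension for all odd surgeries on a 2-periodic knot to the case of $+1$-surgery.

## 1. Introduction

Real Heegaard Floer homology was defined by Guth–Manolescu [GM25] as a counterpart of Li's real monopole Floer homology [Li22]. Its input is a *real 3-manifold*: a closed, connected, oriented 3-manifold $Y$ with an orientation-preserving involution $\tau$ and a fixed basepoint $w$. The hat version is a vector space $\widehat{HFR}(Y)$ over $\mathbb F=\mathbb Z/2$, whose dimension we denote by $r(Y)$. For a knot $K\subset S^3$, we write $r(K)=r(\Sigma_2(K))$, where the double branched cover carries its deck transformation. Real gauge theory has produced exotic projective planes in $S^4$ [Miy23] and has obstructed the sliceness of cables [KPT24]. On the Heegaard Floer side, the groups are algorithmically computable [LO26, BGX26], and their Euler characteristic is given by the Alexander polynomial at $\sqrt{-1}$ [Sri26].

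It is natural to ask how this invariant behaves under satellite operations. For a pattern knot $P\subset S^1\times D^2$, let $P(K)$ be the untwisted satellite with companion $K$, and let $U$ be the unknot. If the winding number of $P$ is even, the companion torus lifts to two tori exchanged by $\tau$. Lipshitz–Ozsváth [LO26] developed a real bordered theory for boundaries of this kind, and showed that it computes $\widehat{HFR}$ for even satellites. If the winding number is odd, the companion torus lifts to a single torus on which $\tau$ acts by translation, and their pairing theorem does not apply to it. In Seiberg–Witten theory, Miyazawa–Park–Taniguchi [MPT25] proved an excision theorem for the real Floer homotopy types of real spin $\mathbb Z/2$-homology spheres, and deduced a satellite formula for odd patterns. To our knowledge, the odd case has remained open in Heegaard Floer theory.

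In this paper, we determine the dimension of $\widehat{HFR}$ for all odd satellites.

**Theorem 1.1.** *If $P$ has odd winding number, then for every knot $K\subset S^3$,*
$$r(P(K))=r(K)\cdot r(P(U)).$$

Theorem 1.1 is a special case of a gluing formula. Call a knot $\kappa$ in a real 3-manifold *free* if it is invariant and misses the fixed set. A *free piece* is a pair $(N,\ell)$ of the following kind.

- $N$ is a compact, connected, oriented 3-manifold, bounded by one torus, with a free orientation-preserving involution $\tau$. We set $X=N/\tau$ and let $v\in H^1(X;\mathbb F)$ classify the cover.
- $\ell$ is a slope on $\partial X$ with $v(\ell)=0$.

The class $v$ extends uniquely over the Dehn filling $X(\ell)$. We call the piece *even* if $v^3=0$ in $H^3(X(\ell);\mathbb F)$. If $m$ is a slope at distance $\Delta(\ell,m)=1$ from $\ell$, then $v(m)=1$. So $N\to X$ extends to a double cover $N_m\to X(m)$ branched along the core of the filling.

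**Theorem 1.2.** *Let $Y$ be a real rational homology sphere, let $M$ be the exterior of a free knot $\kappa\subset Y$, and let $(N,\ell)$ be an even free piece. Form $Y_N=N\cup M$ by any equivariant gluing that takes the lifts of $\ell$ to meridians of $\kappa$. Then, for every $m$ with $\Delta(\ell,m)=1$,*
$$r(Y_N)=r(Y)\cdot r(N_m).$$

There is no restriction on the Betti numbers of $N$ or $Y_N$, and all real $\mathrm{Spin}^c$ structures are counted. On the other hand, our statements concern only the total dimension of the hat version. We do not prove graded refinements, or a version for $HFR^-$.

Taking $N$ to be a solid torus, we find that $r$ is periodic under twisting.

**Theorem 1.3.** *Let $c$ be an unknot having odd linking number with $K$, and let $K_n$ be the result of $n$ full twists along $c$. Then $r(K_{n+4})=r(K_n)$ for all $n$.*

The number four cannot be replaced by two. Adding two full twists to the 3-braid $\sigma_1\sigma_2^{-1}$ turns the unknot into the pretzel knot $P(-2,3,7)$, for which $\widehat{HFR}$ has Euler characteristic $3$ [GM25]. The same example shows that the evenness hypothesis in Theorem 1.2 is needed.

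**Corollary 1.4.** *For every knot $K$, there are infinitely many hyperbolic positive braid knots $J$ with $r(J)=r(K)$.*

Lastly, we turn to Dehn surgery. A knot $J\subset S^3$ is *2-periodic* if it is free for the rotation by $\pi$ about an unknotted axis. When $p$ is odd, the rotation extends freely over the surgery solid torus of $S^3_{p/q}(J)$. The dimension of ordinary Heegaard Floer homology is unbounded over these surgeries, but the real dimension takes at most two values.

**Theorem 1.5.** *Let $J$ be a 2-periodic knot, and let $p$ be odd and coprime to $q$. Then*
$$r(S^3_{p/q}(J))=\begin{cases}1&\text{if $q$ is even,}\\ r(S^3_1(J))&\text{if $q$ is odd.}\end{cases}$$

The proof of Theorem 1.2 compares $Y_N$ with the manifold obtained by twisting the gluing along $\ell$. With Laurent polynomial coefficients, the comparison map is a square matrix. We compute the two extreme terms of its determinant from two different Heegaard diagrams, and we identify its cokernel with a tensor product. The use of twisted surgery triangles for Dehn twists along tori is familiar from work of Ai–Ni [AN09] and Ai–Peters [AP10] in ordinary Heegaard Floer theory.

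**Organization.** Section 2 collects the background that we need. In Section 3, we construct Heegaard diagrams for $Y_N$ and study their generators and domains. Theorem 1.2 is proved in Section 4. Theorems 1.1 and 1.3 and Corollary 1.4 are proved in Section 5, and Theorem 1.5 in Section 6.

## 2. Preliminaries on real Heegaard Floer theory

Let $\Sigma$ be a closed oriented surface of genus $g$, with an orientation-reversing involution $\tau$ and a fixed point $w$. An *attaching set* $\boldsymbol\alpha$ consists of $g$ disjoint circles in $\Sigma\setminus w$ with connected complement. It determines a *real Heegaard diagram* $(\Sigma,\boldsymbol\alpha,\tau\boldsymbol\alpha,w)$. We refer to images under $\tau$ as *mirrors*.

The involution induced on $\mathrm{Sym}^g(\Sigma\setminus w)$ has a Lagrangian fixed set $L$. By definition, $\widehat{HFR}$ is the Floer homology of the pair $(\mathbb T_{\boldsymbol\alpha},L)$ [GM25]. A generator is a $\tau$-invariant $g$-tuple with exactly one point on each curve of $\boldsymbol\alpha$, and hence exactly one on each mirror curve.

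We will use several attaching sets on one surface. Such a collection is *admissible* if every nonzero periodic domain bounded by the curves and their mirrors, with multiplicity zero at $w$, has a negative multiplicity. Admissibility is achieved by winding along dual curves and mirroring the winding; see [OS04, Lemma 5.4] and [GM25, Section 3.8]. That argument gives the following.

> **(W)** Wind certain bundles of parallel curves, and their mirrors, sufficiently many times along dual curves. The result is admissible, provided there is no nonzero nonnegative periodic domain whose boundary has total coefficient zero on each wound bundle.

In particular, a new attaching set can be added to an admissible collection by isotoping only the new set.

For an admissible collection, there is an anti-invariant area form for which all periodic domains have area zero [OS04, Lemma 4.12]. Perutz's construction [Per08], averaged under the involution, then makes the tori and $L$ exact Lagrangians. There is no bubbling, since a bubble would cover $w$. Thus the standard formalism of exact Lagrangian Floer theory [Sei08] applies, with $L$ as a test object.

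Let $\psi$ be a class of polygons with one side on $L$ and the other sides on tori. Let $\mathbf x$ and $\mathbf y$ be its two corners on $L$. The sides on the tori trace out a 1-chain $c(\psi)$ on the attaching curves, with $\partial c(\psi)=\mathbf y-\mathbf x$. Reflecting across $L$ gives a doubled polygon, whose domain $D(\psi)$ satisfies
$$\partial D(\psi)=c(\psi)-\tau_*c(\psi),\qquad n_{\tau p}(D(\psi))=n_p(D(\psi)),\qquad n_w(D(\psi))=0. \tag{1}$$
If $\psi$ has a holomorphic representative, then $D(\psi)\ge0$.

Let $\Lambda=\mathbb F[T,T^{-1}]$, and let $\eta\subset\Sigma$ be an oriented closed curve. We weight each class $\psi$ by $T^{\eta\cdot c(\psi)}$, and write $\Phi(\boldsymbol\alpha)$ for the resulting Floer homology of $(\mathbb T_{\boldsymbol\alpha},L)$ over $\Lambda$. Up to isomorphism, it depends on $\eta$ only through its homology class. A polygon with all sides on tori has null-homologous boundary, and so has weight $1$. Hence $\Phi$ is a module over the untwisted Fukaya category of the tori. We use two facts about that category.

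> **(H)** If $\boldsymbol\alpha$ and $\boldsymbol\alpha'$ are related by isotopies and handleslides, the top generator $\Theta$ of their Floer homology is an isomorphism [OS04, Per08]. So counting triangles with input $\Theta$ gives an isomorphism $\Phi(\boldsymbol\alpha)\to\Phi(\boldsymbol\alpha')$. The same holds after blocking an additional invariant set of basepoints that the moves do not cross.

> **(T)** Suppose three attaching sets agree up to small translates, except for one curve in each. Suppose these three curves pairwise meet once, and lie in a punctured torus that avoids $w$ and the other curves. They cut out two triangles. Order the sets $\boldsymbol\alpha,\boldsymbol\alpha',\boldsymbol\alpha''$ so that these triangles are the ones counted in the product of consecutive top generators. Then there is an exact triangle
> $$\Phi(\boldsymbol\alpha)\to\Phi(\boldsymbol\alpha')\to\Phi(\boldsymbol\alpha'')\to\Phi(\boldsymbol\alpha),$$
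> whose first map counts triangles with input the top generator.

Statement (T) is the surgery triangle of Ozsváth–Szabó. In the proof of [OS05, Theorem 4.5], they show that consecutive products of top generators vanish, and that the triple products are the isomorphisms in (H). These counts involve only the tori, so exactness holds against any test object; compare [Sei08, Lemma 3.7]. An untwisted real surgery triangle appears in [LO26].

Finally, we use the fact that every balanced real sutured manifold, possibly with empty fixed set, has a real sutured Heegaard diagram [BGX26, Section 2].

## 3. The complex $\widehat{CFR}(Y_N)$

In this section, we fix $Y$, $\kappa$, and $(N,\ell)$ as in Theorem 1.2. We build a diagram for $Y_N$, twist it in two ways, and find constraints on the domains in the resulting diagrams.

### 3.1. A real Heegaard diagram for $Y_N$

The slope $\ell$ lifts to two curves $\lambda_1$ and $\lambda_2=\tau\lambda_1$. They cut $\partial N=\partial M$ into annuli $A_-$ and $A_+=\tau A_-$. Fix a generic spanning arc $a\subset A_-$.

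Regard $N$ as a real sutured manifold with $R_\pm=A_\pm$, and choose a real sutured diagram $(\Sigma_N,\boldsymbol\alpha^N)$ for it. Surgering $\Sigma_N$ along $\boldsymbol\alpha^N$ yields $A_-$. Choose an arc $a_N\subset\Sigma_N\setminus\boldsymbol\alpha^N$ that represents $a$.

Next, remove an invariant ball around $w$ from $M$. Use the same sutures on the torus, and one suture on the sphere. Choose a real sutured diagram, and cap off its boundary circle on the sphere by a disk containing $w$. This gives a connected surface $\Sigma_M$. Surgering it along its $\alpha$-curves yields $A_-\sqcup S^2$, so some $\alpha$-curve is adjacent to both components. Discard one such curve, and call the remaining set $\boldsymbol\alpha^M$. Choose an arc $a_M\subset\Sigma_M\setminus(\boldsymbol\alpha^M\cup w)$ that represents $a$.

Join the two surfaces by collars $E_j=\lambda_j\times[0,1]$, with $\tau E_1=E_2$:
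$$\Sigma=\Sigma_N\cup E_1\cup E_2\cup\Sigma_M.$$
Let $\gamma_0$ be the circle formed by $a_N$, $a_M$, and a straight arc in each collar. Set
$$\boldsymbol\delta=\boldsymbol\alpha^N\cup\boldsymbol\alpha^M,\qquad\boldsymbol\alpha_0=\boldsymbol\delta\cup\{\gamma_0\}.$$
Let $\overline\Sigma_M$ be the result of capping off $\Sigma_M$ by two disks, centered at points $z$ and $\tau z$.

**Lemma 3.1.** *The pair $(\Sigma,\boldsymbol\alpha_0)$ is a real Heegaard diagram for $Y_N$, and $\mathcal D=(\overline\Sigma_M,\boldsymbol\alpha^M)$ is a real Heegaard diagram for $Y$. The number of curves in $\boldsymbol\alpha^N$ is odd.*

*Proof.* The surface $\Sigma$ divides $Y_N$ into two halves exchanged by $\tau$. One half is obtained by attaching 1-handles to the disjoint union of a ball and the solid torus $A_-\times[-1,1]$. The curve $\gamma_0$ bounds a meridian disk of this solid torus. The discarded curve belongs to a 1-handle joining the solid torus to the ball. So this half is a handlebody, and $\boldsymbol\alpha_0$ is a complete system of meridians for it. For $Y$ the argument is the same, with the solid torus replaced by a ball, since each half of a neighborhood of $\kappa$ is a 2-handle along $A_\pm$.

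The surface $F=\Sigma_N/\tau\subset X$ has boundary $\ell$ and is Poincaré dual to $v$. Since $\chi(\Sigma_N)=-2|\boldsymbol\alpha^N|$, capping off $F$ gives a closed surface $\widehat F\subset X(\ell)$ with $\chi(\widehat F)=1-|\boldsymbol\alpha^N|$. The restriction of $v$ to $\widehat F$ is the first Stiefel–Whitney class of its normal bundle, which equals $w_1(\widehat F)$. Therefore
$$0=\langle v^3,[X(\ell)]\rangle=\langle w_1(\widehat F)^2,[\widehat F]\rangle\equiv1-|\boldsymbol\alpha^N|\pmod 2.\qquad\square$$

### 3.2. Two Dehn twists

Let $\eta$ be a parallel copy of $\gamma_0$, oriented to pass from $\Sigma_M$ to $\Sigma_N$ through $E_1$. We fix the sign of the intersection pairing so that the multiplicity of a domain $D$ increases along $\eta$ by $\eta\cdot\partial D$.

For $j=1,2$, let $\gamma_j$ be obtained from a translate of $\gamma_0$ by a Dehn twist in $E_j$. Both twists have the same handedness, which we specify below. Apart from the two spirals, $\gamma_0,\gamma_1,\gamma_2$ run in a thin *bundle* that misses $\eta$. Thus $\eta$ is disjoint from $\gamma_0$, and meets $\gamma_j$ once, in $E_j$, with $\eta\cdot\gamma_1=\eta\cdot\gamma_2$. Inside the collars, we keep $\eta$ away from the straight mirror arcs.

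We arrange the bundle as follows. Choose a transverse coordinate that increases along the spirals, and list the three curves in increasing order. In $\Sigma_N$ the order is $(1,0,2)$. In $\Sigma_M$, following $\eta$, the successive orders are
$$(2,1,0),\quad(1,2,0),\quad(1,0,2),\quad(0,1,2),\quad(0,2,1). \tag{2}$$
Then $\gamma_0\cap\gamma_j$ is a single point $p_j$, and $\gamma_1\cap\gamma_2$ consists of two points. All four points lie in $\Sigma_M$.

Set $\boldsymbol\alpha_j=\boldsymbol\delta_j\cup\{\gamma_j\}$, where $\boldsymbol\delta_j$ is a small translate of $\boldsymbol\delta$. The three copies of each curve of $\boldsymbol\delta$ form a bundle. We require that they pairwise meet twice, and that some order of the three occurs together with its reverse. Write $\Theta_{ij}$ for the top generator of the pair $(\boldsymbol\alpha_i,\boldsymbol\alpha_j)$.

The curves $\lambda_1$ and $\lambda_2$ become isotopic after surgering along $\boldsymbol\alpha^N$. So $\boldsymbol\alpha_1$ and $\boldsymbol\alpha_2$ are related by isotopies and handleslides.

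Let $\boldsymbol\alpha_\lambda=\boldsymbol\delta\cup\{\lambda_1\}$, where $\lambda_1$ now denotes the core of $E_1$. We choose the handedness of the twists so that $(\boldsymbol\alpha_0,\boldsymbol\alpha_1,\boldsymbol\alpha_\lambda)$ is ordered as in (T). The two triangles cut out by $\gamma_0,\gamma_1,\lambda_1$ are the two halves of the strip between $\gamma_0$ and $\gamma_1$. Consequently,

> $(*)$ the quadrants at $p_1$ in which $\Theta_{01}$ is an input are the two thin ones.

The same holds at $p_2$ for $\Theta_{02}$.

**Lemma 3.2.** *After winding away from the collars, the collection $\boldsymbol\alpha_0,\boldsymbol\alpha_1,\boldsymbol\alpha_2$ is admissible.*

*Proof.* The curves of $\boldsymbol\alpha_0$ have dual curves that miss the collars; for $\gamma_0$, take a curve in $\Sigma_N$ parallel to $\lambda_1$. Wind all bundles along these, carrying $\eta$ along. By (W), it suffices to consider a periodic domain $P\ge0$ with total coefficient zero on every bundle.

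Outside the bundles, $P$ is constant on $\Sigma_M$, and hence zero there. Let $b_0,b_1,b_2$ be its coefficients on $\gamma_0,\gamma_1,\gamma_2$. The order $(2,1,0)$ and its reverse both occur in (2). So the multiplicities $b_0,-b_0,b_2,-b_2$ all occur inside the bundle, which forces $b_0=b_1=b_2=0$. The same applies to the mirror bundle. Now $P$ also vanishes on $\Sigma_N$ outside the bundles, and the same argument removes all remaining coefficients. $\square$

We isotope $\boldsymbol\alpha_\lambda$ so that the collection stays admissible when it is added.

### 3.3. Generators and domains

The evenness hypothesis enters through the next lemma.

**Lemma 3.3.** *Let $\mathbf x$ be a generator for $\boldsymbol\alpha_j$, where $j\in\{0,1,2\}$. Then $\mathbf x$ has no point in the collars, and its point on $\gamma_j$ lies in $\Sigma_N$. Hence $\mathbf x_M=\mathbf x\cap\Sigma_M$ determines a generator of $\mathcal D$.*

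*Proof.* A point of $\mathbf x$ in a collar would lie on $\gamma_j\cap\tau\gamma_j$. Its mirror would be a second point of $\mathbf x$ on $\gamma_j$, which is impossible. Since $\tau$ acts freely on $\Sigma_N$, the set $\mathbf x\cap\Sigma_N$ has an even number of points. By Lemma 3.1, an odd number of them lie on the translates of $\boldsymbol\alpha^N$. So one lies on $\gamma_j$. By symmetry, the point on $\tau\gamma_j$ also lies in $\Sigma_N$. The last statement follows after identifying nearby points on translates. $\square$

**Lemma 3.4.** *Let $\psi$ be a class of strips or triangles with one side on $L$ and the others on the tori of $\boldsymbol\alpha_0,\boldsymbol\alpha_1,\boldsymbol\alpha_2$. Put $c=c(\psi)$. Then $c\cdot\lambda_1=c\cdot\lambda_2=0$. Outside the bundles and their mirrors, $D(\psi)$ has a single multiplicity $k_M$ along $\partial\Sigma_M$ and a single multiplicity $k_N$ along $\partial\Sigma_N$. Moreover:*

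1. *if $\psi$ is a strip, then $\eta\cdot c=0$ and $k_N=k_M$;*
2. *if $\psi$ has input $\Theta_{01}$, then $\eta\cdot c=k_N-k_M$;*
3. *if $\psi$ has input $\Theta_{02}$, then $\eta\cdot c=k_M-k_N$;*
4. *if $\psi$ has input $\Theta_{12}$, then $\eta\cdot c=s$, where $s=\pm1$ is independent of $\psi$.*

*Proof.* Orient $\lambda_1\cup\lambda_2$ as the boundary of $\Sigma_N$. Since $\tau$ reverses the orientation of $\Sigma$, we have $\tau_*\lambda_2=-\lambda_1$ and
$$\tau_*c\cdot\lambda_1=-\tau_*c\cdot\tau_*\lambda_2=c\cdot\lambda_2.$$
By (1), the cycle $c-\tau_*c$ is null-homologous. Hence $c\cdot\lambda_1=c\cdot\lambda_2$. On the other hand, Lemma 3.3 shows that $\mathbf x$ and $\mathbf y$ have equally many points in $\Sigma_N$. So $c\cdot\lambda_1+c\cdot\lambda_2=0$, and both numbers vanish.

It follows that the multiplicity of $D(\psi)$ is unchanged when we cross the bundle, or its mirror, at an end of a collar. Together with the symmetry in (1), this defines $k_M$ and $k_N$.

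For a strip, $c$ has coefficient zero in both collars, which gives item 1. In item 2, the curve $\eta$ meets $c$ only in $E_1$, and it misses $\tau_*c$ there. Following $\eta$ through $E_1$, from $\Sigma_M$ to $\Sigma_N$, gives the formula. In item 3, we follow $\eta$ through $E_2$ instead, where it passes from $\Sigma_N$ to $\Sigma_M$.

For item 4, orient $\gamma_1$ and $\gamma_2$ parallel to $\eta$. Let $u_j$ and $u_j'$ be their respective coefficients in $c$ inside $E_j$. We have just shown that $u_2'=-u_2$. The part of $c$ on $\gamma_1$ runs from a point of $\Sigma_N$ to a point of $\gamma_1\cap\gamma_2\subset\Sigma_M$, so $u_2-u_1=1$. Therefore
$$\eta\cdot c=(\eta\cdot\gamma_1)(u_1+u_2')=-\eta\cdot\gamma_1.\qquad\square$$

**Lemma 3.5.** *There is an integer-valued function $A$ on the generators of $\mathcal D$ such that every class in Lemma 3.4 satisfies $k_M=A(\mathbf x_M)-A(\mathbf y_M)$.*

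*Proof.* Since $H_2(Y;\mathbb Z)=0$, two generators of $\mathcal D$ are joined by at most one domain with $n_w=0$. So we can choose $A$ such that this domain, when it exists, has $n_z=A(\mathbf x_M)-A(\mathbf y_M)$.

Now restrict $D(\psi)$ to $\Sigma_M$, collapse each bundle to a single curve, and extend over the two capping disks with multiplicity $k_M$. The $\gamma$-bundle and its mirror have total coefficient zero, so they disappear from the boundary. The result is a domain in $\mathcal D$ from $\mathbf x_M$ to $\mathbf y_M$, with $n_w=0$ and $n_z=k_M$. $\square$

## 4. The dimension of $\widehat{HFR}(Y_N)$

In this section, we compute the dimension of $\Phi(\boldsymbol\alpha_\lambda)$ in two ways, and deduce Theorem 1.2.

For $j\in\{0,1,2\}$, let $C_j$ be the untwisted real Floer complex of $\boldsymbol\alpha_j$, and let $H_j$ be its homology. By item 1 of Lemma 3.4,
$$\Phi(\boldsymbol\alpha_j)=H_j\otimes\Lambda.$$
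Set $d=\dim H_0=r(Y_N)$. Let $F_j\colon H_0\otimes\Lambda\to H_j\otimes\Lambda$ be the map induced by $\Theta_{0j}$.

### 4.1. The twist maps

We take determinants with respect to $\mathbb F$-bases of the spaces $H_j$. The choice of bases does not matter, since $\mathbb F^\times$ is trivial.

**Proposition 4.1.** *The spaces $H_1$ and $H_2$ have dimension $d$, and*
$$\det F_1\in1+T\,\mathbb F[T],\qquad\det F_2\in1+T^{-1}\mathbb F[T^{-1}].$$

*Proof.* Write the chain map inducing $F_1$ as $\sum_n T^nf_n$. The differentials have weight $1$, so each $f_n\colon C_0\to C_1$ is a chain map.

Filter $C_0$ and $C_1$ by $A(\mathbf x_M)$. By Lemma 3.5 and positivity, the differentials and the maps $f_n$ are filtered. Their associated graded parts count the classes with $k_M=0$. By item 2 of Lemma 3.4, the map $\operatorname{gr}f_n$ counts triangles with $k_M=0$ and $k_N=n$. In particular,
$$\operatorname{gr}f_n=0\quad\text{for }n<0. \tag{3}$$

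We claim that $\operatorname{gr}f_0$ is a quasi-isomorphism. Let $\gamma_0'$ agree with $\gamma_1$ outside $E_1$, and run straight through $E_1$ within the bundle, crossing $\gamma_0$ once. Then $\boldsymbol\alpha_0'=\boldsymbol\delta_1\cup\{\gamma_0'\}$ is a small translate of $\boldsymbol\alpha_0$. The proofs of Lemmas 3.2 and 3.3, and of the first assertions of Lemma 3.4, apply to it as well. In particular, it has the same generators as $\boldsymbol\alpha_1$. By $(*)$, the tuple $\Theta_{01}$ is also the top generator for the pair $(\boldsymbol\alpha_0,\boldsymbol\alpha_0')$.

Consider a class with $D(\psi)\ge0$ and $k_M=k_N=0$, of one of the following three types. In each case, we check that the $\gamma$-curves have coefficient zero in $E_1$.

- For a strip on $\boldsymbol\alpha_1$ or $\boldsymbol\alpha_0'$, this follows from $c\cdot\lambda_1=0$.
- For a triangle on $(\boldsymbol\alpha_0,\boldsymbol\alpha_1)$, the coefficient of $\gamma_1$ vanishes because $\eta\cdot c=0$. The coefficient of $\gamma_0$ then vanishes because $c\cdot\lambda_1=0$.
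- For a triangle on $(\boldsymbol\alpha_0,\boldsymbol\alpha_0')$ with input $\Theta_{01}$, the two coefficients are $u$ and $-u$. The strip between the curves then has multiplicities $u$ and $-u$ on the two sides of the new crossing. So $u=0$.

Thus $D(\psi)$ vanishes on two small disks, around the places where the bundle meets $\partial E_1$. Choose the almost complex structures to be induced from $\Sigma$ near the divisors over these disks and their mirrors. By the open mapping theorem, the boundary of a holomorphic representative cannot pass through the disks. So it never runs along a $\gamma$-curve in $E_1$.

The sets $\boldsymbol\alpha_1$ and $\boldsymbol\alpha_0'$ agree outside $E_1$. Hence their moduli spaces with $k_M=k_N=0$ are the same. This identifies $\operatorname{gr}f_0$ with the triangle map for the small translate $\boldsymbol\alpha_0\to\boldsymbol\alpha_0'$, with two additional basepoints blocked: a point of $\partial\Sigma_M$ outside the bundles, and its mirror. That map is a quasi-isomorphism by (H), which proves the claim.

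The filtrations are finite. Passing to the $E^\infty$-pages of their spectral sequences, we see that $f_0$ induces an isomorphism $\operatorname{gr}H_0\to\operatorname{gr}H_1$. By (3), each $f_n$ with $n<0$ induces the zero map between these spaces. So $\dim H_1=d$, and $F_1$ is block triangular in bases adapted to the filtrations. Its diagonal blocks are matrices over $\mathbb F[T]$ that are invertible at $T=0$. Therefore $\det F_1\in1+T\,\mathbb F[T]$.

For $F_2$, we straighten $\gamma_2$ in $E_2$ and use item 3 of Lemma 3.4. A triangle with $k_M=0$ now has weight $T^{-k_N}$. The same argument applies with $T$ replaced by $T^{-1}$. $\square$

**Proposition 4.2.** *We have $\dim_{\mathbb F}\Phi(\boldsymbol\alpha_\lambda)=r(Y_N)$.*

*Proof.* If $d=0$, this follows from (T) and Proposition 4.1. Assume that $d>0$.

Let $G\colon H_1\otimes\Lambda\to H_2\otimes\Lambda$ be induced by $\Theta_{12}$. It is an isomorphism by (H). By item 4 of Lemma 3.4, it is $T^s$ times a map defined over $\mathbb F$. So $\det G=T^{sd}$.

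Multiplication by the isomorphism $\Theta_{12}$ preserves relative gradings, and so takes $\Theta_{01}$ to $\Theta_{02}$. Hence $F_2=G\circ F_1$, and
$$\det F_1=T^{-sd}\det F_2.$$
By Proposition 4.1, the lowest exponent in $\det F_1$ is $0$ and the highest is $-sd$. This forces $s=-1$. So $\det F_1$ is a polynomial of degree $d$ with nonzero constant term.

It follows that $F_1$ is injective. Since $\Lambda$ is a principal ideal domain, the cokernel of $F_1$ has dimension $\dim_{\mathbb F}\Lambda/(\det F_1)=d$. By (T), this cokernel is $\Phi(\boldsymbol\alpha_\lambda)$. $\square$

### 4.2. The third term of the triangle

We return to the curves as they were before the winding in Lemma 3.2, which changed neither $\Phi(\boldsymbol\alpha_\lambda)$ nor the homology class of $\eta$.

Push $\lambda_1$ into the interior of $\Sigma_N$. Together with $\boldsymbol\alpha^N$, it defines a balanced real sutured diagram on $\Sigma_N$. Make this diagram admissible by an isotopy within $\Sigma_N$. Let $Z$ be its real Floer homology over $\Lambda$, with weights given by intersection with the arc $\eta\cap\Sigma_N$. All choices that define $Z$ are made on the $N$ side. We fix them once, independently of $Y$, $\kappa$, and the gluing.

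**Proposition 4.3.** *We have $\Phi(\boldsymbol\alpha_\lambda)\cong Z\otimes_{\mathbb F}\widehat{HFR}(Y)$.*

*Proof.* In $\overline\Sigma_M/\tau$, choose an embedded arc from the image of $w$ to the image of $z$, meeting the boundary only at its first endpoint. Its preimage $e$ is an invariant arc from $z$ to $\tau z$ through $w$. Push the curves of $\boldsymbol\alpha^M$ off $e$ by finger moves toward its two ends. This gives a new diagram $\mathcal D'$ for $Y$, in which $z$, $\tau z$, and $w$ lie in the same region.

In $\Sigma$, these moves are slides over $\lambda_1$ and $\lambda_2$. Both curves bound disks in the handlebody determined by $\boldsymbol\alpha_\lambda$. So by (H), we may compute $\Phi(\boldsymbol\alpha_\lambda)$ using the curves of $\mathcal D'$ on $\Sigma_M$ and the curves defining $Z$ on $\Sigma_N$.

For this attaching set, both collars lie in the region containing $w$. Hence every domain is the sum of a domain in $\Sigma_N$ and a domain in $\Sigma_M$. In particular, the diagram is admissible. Every holomorphic strip lies in the product of the symmetric products of $\Sigma_N$ and $\Sigma_M$. With product almost complex structures, a rigid strip is constant in one factor. The exponents of the weights add, so the complex is the tensor product over $\Lambda$ of the complex defining $Z$ and a twisted complex for $\mathcal D'$.

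Since $H_2(Y;\mathbb Z)=0$, a domain in $\mathcal D'$ with $n_w=0$ is determined by its endpoints. So its weight has the form $T^{B(\mathbf x)-B(\mathbf y)}$ for some function $B$ on generators. After rescaling the generators by powers of $T$, the second factor becomes $\widehat{CFR}(\mathcal D')\otimes\Lambda$. The proposition follows. $\square$

*Proof of Theorem 1.2.* Propositions 4.2 and 4.3 give
$$r(Y_N)=\dim_{\mathbb F}\bigl(Z\otimes\widehat{HFR}(Y)\bigr) \tag{4}$$
for every $Y$, $\kappa$, and gluing. It remains to find $\dim Z$.

Take $Y=S^3$ with the standard rotation, and let $\kappa$ be the free knot that forms a Hopf link with the axis. Then $r(Y)=1$, and $M$ is a solid torus whose core is the fixed set. Since $\Delta(\ell,m)=1$, we can choose the gluing so that the preimage of $m$ bounds a meridian disk of $M$. Then $Y_N=N_m$, and (4) gives $\dim Z=r(N_m)$. Substituting this back into (4) proves the theorem. $\square$

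## 5. Satellites and twisting

In this section, we apply Theorem 1.2 to double branched covers of knots. We first take $X$ to be a knot exterior.

*Proof of Theorem 1.1.* Place $P$ in a standard solid torus in $S^3$, and let $c$ be the core of the complementary solid torus. The manifold $Y=\Sigma_2(P(U))$ is a rational homology sphere. Since the winding number is odd, the preimage of $c$ is a free knot $\kappa\subset Y$.

Let $X$ be the exterior of $K$, let $N$ be its connected double cover, and let $\ell$ be the Seifert longitude. On $X(\ell)=S^3_0(K)$, the class $v$ is the reduction of an integral class. So $v^2=0$, and the piece $(N,\ell)$ is even.

The satellite $P(K)$ is obtained by replacing a neighborhood of $c$ with $X$, matching $\ell$ with the meridian of $c$. The meridian of $K$ has odd linking number with $P(K)$, so the preimage of $X$ in $\Sigma_2(P(K))$ is $N$. Hence $Y_N=\Sigma_2(P(K))$. If $m$ is the meridian of $K$, then $N_m=\Sigma_2(K)$. Now apply Theorem 1.2. $\square$

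Next we take $X$ to be a solid torus.

**Lemma 5.1.** *Let $(N,\ell)$ be a free piece for which $X$ is a solid torus with meridian $\ell'$. If $4$ divides $\Delta(\ell,\ell')$, then the piece is even, and $r(N_m)=1$ whenever $\Delta(\ell,m)=1$.*

*Proof.* Write $\ell'=a\ell+bm$, so that $4\mid b$ and $a$ is odd. The group $H_1(X(\ell);\mathbb Z)$ is $\mathbb Z/b$. Thus $v$ lifts to a class with $\mathbb Z/4$ coefficients, and $v^2=Sq^1v=0$. So the piece is even.

The manifold $N_m$ is a union of two solid tori, whose meridians are a lift of $\ell'$ and the preimage of $m$. These curves have distance $|a|$, so $N_m$ is a rational homology sphere. The core of $N$ is a free knot in it.

Replace $N$ by the connected double cover $N'$ of the solid torus with meridian $\ell$. The result is $S^3$ with the standard rotation. The piece $(N',\ell')$ is even by the first paragraph. So Theorem 1.2 shows that $r(N_m)$ divides $r(S^3)=1$. $\square$

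*Proof of Theorem 1.3.* It suffices to show that $r(K_4)=r(K)$, since we may then replace $K$ by $K_n$. Let $\mu$ and $\lambda$ be the meridian and longitude of $c$. The preimage of $c$ is a free knot in $Y=\Sigma_2(K)$.

The knot $K_4$ is obtained by replacing a neighborhood of $c$ with a solid torus $X$ whose meridian is $\mu-4\lambda$. The core of $X$ has odd linking number with $K_4$. Hence $\Sigma_2(K_4)=Y_N$, where $N$ is the connected double cover of $X$ and $\ell=\mu$. Since $\Delta(\mu,\mu-4\lambda)=4$, the result follows from Lemma 5.1 and Theorem 1.2. $\square$

*Proof of Corollary 1.4.* By Markov stabilization, we can write $K$ as the closure of a braid $\beta$ on a prime number $n\ge5$ of strands. The two choices of sign in the last stabilization give exponent sums that differ by $2$. So we may assume that the exponent sum of $\beta$ is not divisible by $n-1$.

The permutation of $\beta$ is an $n$-cycle. A reducing system would divide the strands into blocks of equal size, which is impossible because $n$ is prime. A periodic braid whose permutation is an $n$-cycle is conjugate to a power of $\sigma_1\cdots\sigma_{n-1}$, which is excluded by the exponent sum. Hence $\beta$ is pseudo-Anosov, and the union of $K$ with the braid axis is hyperbolic [Thu82].

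Twist along the axis. For all large $k$, the knot $K_{4k}$ is hyperbolic by Thurston's Dehn surgery theorem [Thu82]. It is also the closure of a positive $n$-braid, and its genus tends to infinity with $k$. Since $n$ is odd, Theorem 1.3 gives $r(K_{4k})=r(K)$. $\square$

## 6. An application to surgeries on periodic knots

In this section, we prove Theorem 1.5.

*Proof of Theorem 1.5.* Let $\mu$ and $\lambda$ be the meridian and Seifert longitude of the quotient knot $J/\tau$. The meridian of $J$ maps homeomorphically to $\mu$. The preimage of a Seifert surface for $J/\tau$ is a Seifert surface for $J$, so the longitude of $J$ double covers $\lambda$. For $p$ odd, the slope $p/q$ therefore maps homeomorphically to the slope
$$\ell_{p/q}=p\mu+2q\lambda.$$
The surgery solid torus of $S^3_{p/q}(J)$ is the connected double cover of a solid torus with meridian $\ell_{p/q}$.

**Case 1:** Suppose $q$ is even. Then $\Delta(\ell_{1/0},\ell_{p/q})=2|q|$ is divisible by $4$. Apply Theorem 1.2 and Lemma 5.1 with $Y=S^3$ and $\kappa=J$. We obtain $r(S^3_{p/q}(J))=r(S^3)=1$.

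**Case 2:** Suppose $q$ is odd. Then $\Delta(\ell_{1/1},\ell_{p/q})=2|p-q|$ is divisible by $4$. Apply Theorem 1.2 and Lemma 5.1 to the homology sphere $Y=S^3_1(J)$, with $\kappa$ the core of the surgery. We obtain $r(S^3_{p/q}(J))=r(S^3_1(J))$.

This proves Theorem 1.5. $\square$
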